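# Non-Minimal $k$-Perfect Hashing: An Elementary Proof of the Tight Space Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-perfect hash function ($k$-PHF) with load factor $\alpha$ distributes $n$ given keys over $n/(\alpha k)$ bins of capacity $k$. Groot Koerkamp, Hermann, Sanders and Walzer recently determined its optimal space for all $k\ge1$ and $\alpha\in(0,1)$, up to a number of bits that does not depend on $n$. Their proof passes through balanced hash functions and relies on a local limit theorem.

We prove the same theorem with two short inductions, one over the bins and one over the keys. The proof needs no balanced functions, no limit theorem and no Stirling approximation. Its strongest outside tool is Jensen's inequality, and its error terms are explicit for every $n$.

## 1 Introduction

Consider $n$ keys from a universe $[u]$ and $b$ *bins*. An assignment of the keys to the bins is *$k$-perfect* if no bin receives more than $k$ of them. A $k$-PHF is a data structure that represents such an assignment, and its *load factor* is $\alpha:=n/(bk)$. The optimal space has long been known when $k=1$ or $\alpha=1$ [1, 10, 11]. The remaining cases were settled by Groot Koerkamp, Hermann, Sanders and Walzer [6], whose main theorem we reprove.

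**Theorem 1** (informal version of Theorem 2). *For $k\ge1$, $\alpha\in(0,1)$ and a large universe, the optimal space of a $k$-PHF is $n\cdot S(\alpha,k)$ bits, up to an additive term that depends only on $\alpha$ and $k$. The rate $S(\alpha,k)$ is given by a truncated Poisson distribution with mean $\alpha k$.*

**Previous proofs.** The argument in [6] first shows, by recolouring keys, that *balanced* functions (those with equally large preimages) are $k$-perfect on the most input sets. It then compares random balanced functions with fully random ones. Finally, it expresses the probability $q$ that a random function is $k$-perfect through a sum of truncated Poisson variables. A local limit theorem contributes a factor of order $1/\sqrt n$, which cancels a factor of order $\sqrt n$ from Stirling's formula. This cancellation is what makes the error independent of $n$.

The probability $q$ has also been studied in statistics, by Good [5] with the saddle-point method and by Levin [9] with conditioned Poisson variables. Frei and Wehner [4] use balanced functions to bound the size of hash families with small maximum load.

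**Two inequalities.** We compare everything directly with $2^{-nS(\alpha,k)}$. A random function succeeds with at least this probability (Lemma 3). No function, balanced or not, succeeds on random keys with more than a constant times this probability (Lemma 4). The factors of $\sqrt n$ never arise, and the theorem follows by counting bit strings. Table 1 compares the two proofs.

**Table 1.** Ingredients of the two proofs.

| Task | Proof in [6] | This paper |
|---|---|---|
| Lower bound on $q$ | local limit theorem, Stirling | induction over the bins |
| Upper bound for every function | recolouring, then local limit theorem, Stirling | induction over the keys |
| Finite universe | balanced versus fully random functions | birthday bound |

**Origin of the ideas.** The brute force construction and the counting argument are standard [6, 11]. Lemma 5 is a special case of Walkup's theorem on binomial convolutions [13], and our direct proof uses a monotone ratio argument in the spirit of Efron [3]. Given Lemma 5, Lemma 3 is an instance of Gurvits's capacity bound [7, Corollary 3.6]; see also [2] and [8, Theorem 2]. We prove both lemmas in full. We know of no earlier source for Lemma 4. Its induction pays a factor of $e$ per step, like the one in [7], but bounds the coefficient in the opposite direction.

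## 2 Tight Space Bounds for Non-Minimal $k$-PHFs

In Section 2.1 we state the theorem and reduce it to the two inequalities. These are proved in Sections 2.2 and 2.3.

### 2.1 The Precise Formula

We use the model of [6], which is spelled out for a related problem in [12]. Construction and queries share random bits that are independent of the input and are not counted as space. The construction turns an input set of $n$ keys into a bit string. Together with the random bits, this string determines a function $f:[u]\to[b]$, which must be $k$-perfect on the input set. The *space* is the expected length of the string for the worst input set.

**Theorem 2** ([6, Theorem 8], with explicit error terms). *Let $k,n,b,u\in\mathbb N$ with $\alpha=n/(bk)\in(0,1)$ and $u\ge n^2$. Let $\lambda>0$ be such that $Y\sim\mathrm{Pois}(\lambda)$ satisfies $\mathbb E[Y\mid Y\le k]=\alpha k$. Put $\zeta:=e^{-\lambda}/\Pr[Y\le k]$ and*
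$$S=S(\alpha,k):=\log_2\frac{\lambda e}{\alpha k}+\frac{\log_2\zeta}{\alpha k}.$$
*Then the optimal space of a $k$-PHF lies between*
$$nS-\frac{\lambda}{\alpha}\log_2e-4\qquad\text{and}\qquad nS+3\qquad\text{bits.}$$

Since $\lambda$ depends only on $\alpha$ and $k$, this is $S(\alpha,k)\pm\widetilde{\mathcal O}(1/n)$ bits per key, where $\widetilde{\mathcal O}$ hides factors depending on $\alpha$ and $k$. That is the statement of [6], which assumes $u\ge n^2/\alpha$.

We write $T_j(x):=\sum_{i=0}^{j}x^i/i!$ for the truncated exponential series, with $T_j:=0$ for $j<0$, and abbreviate $T:=T_k$. Note that $T_j'=T_{j-1}$. The conditional mean in the theorem is $\lambda T'(\lambda)/T(\lambda)$. It varies continuously from $0$ to $k$, so a suitable $\lambda$ exists. From $\zeta=1/T(\lambda)$ and $n=\alpha kb$ we get
$$2^{-nS}=T(\lambda)^b\left(\frac{\alpha k}{e\lambda}\right)^n.\tag{1}$$

**Lemma 3.** *A uniformly random assignment of $n$ keys to $b$ bins is $k$-perfect with probability $q\ge2^{-nS}$.*

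**Lemma 4.** *Let $p_1,\dots,p_b\ge0$ sum to $1$. If each of $n$ keys independently chooses bin $i$ with probability $p_i$, then the assignment is $k$-perfect with probability at most $e^{\lambda/\alpha}\,2^{-nS}$.*

For $p_i=1/b$ the lemmas give $2^{-nS}\le q\le e^{\lambda/\alpha}2^{-nS}$, which recovers the estimate of $q$ in [6, Lemma 9].

*Proof of Theorem 2.* For the upper bound we use brute force. Read the random bits as independent uniformly random functions $f_0,f_1,\dots$, and let $I$ be the index of the first one that is $k$-perfect on the input. By Lemma 3, $\mathbb E[I]\le1/q\le2^{nS}$, and in particular $nS\ge0$. With $r:=\lceil nS\rceil$, store $\lfloor I/2^r\rfloor$ in unary and $I\bmod 2^r$ in binary (a Rice code). The expected length is at most $r+1+\mathbb E[I]/2^r\le nS+3$.

For the lower bound, fix any $f:[u]\to[b]$ and draw $n$ keys from $[u]$ independently and uniformly. They are distinct with probability at least $1-\binom n2/u\ge\frac12$, and conditioned on this they form a uniformly random input set. Lemma 4 with $p_i=|f^{-1}(i)|/u$ thus shows that $f$ is $k$-perfect on at most a fraction
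$$\beta:=2e^{\lambda/\alpha}\,2^{-nS}$$
of all input sets.

Now take any construction, fix its random bits, and let $L$ be the length of its output on a uniformly random input set. For real $\ell$, fewer than $2^{\ell+1}$ strings have length at most $\ell$, and each determines at most one function. Hence $\Pr[L\le\ell]\le2^{\ell+1}\beta$. With $\ell_0:=\log_2\frac1{2\beta}$ we obtain
$$\ell_0-\mathbb E[L]\le\int_0^\infty\Pr[L\le\ell_0-x]\,dx\le\int_0^\infty2^{-x}\,dx<2.$$
So $\mathbb E[L]\ge\ell_0-2=nS-\frac\lambda\alpha\log_2e-4$. This bound survives averaging over the random bits, so it holds for the worst input set. ∎

### 2.2 A Random Function Succeeds Often Enough

Let $P_m$ be the number of $k$-perfect assignments of $m$ keys to $b$ bins. It is positive exactly for $0\le m\le kb$. Expanding the product, with one factor per bin, gives
$$T(x)^b=\sum_{m\ge0}P_m\frac{x^m}{m!}.\tag{2}$$
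The ratio $P_{m+1}/P_m$ is the average number of non-full bins in a $k$-perfect assignment of $m$ keys. As one would expect, it does not grow when keys are added.

**Lemma 5.** *For every $b\ge0$, the ratio $P_{m+1}/P_m$ is non-increasing on $0\le m\le kb$.*

*Proof.* We use induction over $b$, the case $b=0$ being trivial. Let $b\ge1$ and write $T(x)^{b-1}=\sum_i a_ix^i$. By (2) and the induction hypothesis, $(i+1)a_{i+1}/a_i$ is non-increasing on $0\le i\le k(b-1)$, and hence so is $a_{i+1}/a_i$. The same then holds for $a_{i+h}/a_i$ with any fixed $h\ge0$, which is a product of $h$ such ratios while $i+h\le k(b-1)$ and zero afterwards.

Let $\pi_m$ be the fraction of the $P_m$ assignments in which bin $1$ is full. By symmetry $P_{m+1}/P_m=b(1-\pi_m)$, so we must show that $\pi_m$ is non-decreasing. For $m<k$ we have $\pi_m=0$. For $k\le m\le kb$ and $0\le j\le k$, exactly $\binom mj(m-j)!\,a_{m-j}=m!\,a_{m-j}/j!$ of the assignments put $j$ keys into bin $1$. Therefore
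$$\frac1{\pi_m}=\sum_{j=0}^k\frac{k!}{j!}\cdot\frac{a_{m-j}}{a_{m-k}},$$
and every summand is non-increasing in $m$. ∎

*Proof of Lemma 3.* Let $d:=P_{n+1}/P_n$, which is positive because $n<kb$. By Lemma 5, the ratios before index $n$ are at least $d$ and those after it are at most $d$. So $P_m\le P_nd^{\,m-n}$ for all $m\ge0$, and (2) gives $T(x)^b\le P_nd^{-n}e^{dx}$ for all $x>0$. Choosing $x:=n/d$ yields
$$q=\frac{P_n}{b^n}\ge T(x)^b\left(\frac{\alpha k}{ex}\right)^n.$$
It remains to replace $x$ by $\lambda$. By Jensen's inequality,
$$\frac{T(x)}{T(\lambda)}=\mathbb E\big[(x/\lambda)^Y\,\big|\,Y\le k\big]\ge(x/\lambda)^{\alpha k}.$$
Raising this to the power $b$ gives $T(x)^bx^{-n}\ge T(\lambda)^b\lambda^{-n}$, and (1) completes the proof. ∎

### 2.3 No Function Does Much Better

Bounding a single term of (2) by the whole sum would lose a factor of order $\sqrt n$. We instead place the keys one at a time and keep track of the remaining capacities.

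*Proof of Lemma 4.* For $c\in\mathbb Z^b$, let $Q_m(c)$ be the probability that, when $m$ keys are placed, every bin $i$ receives at most $c_i$ of them. Put $t:=\lambda/(\alpha k)$ and $y_i:=tp_ie^{tp_i}$. We claim that for all $m\ge0$ and all $c$,
$$(et)^m\,Q_m(c)\le\prod_{i=1}^bT_{c_i}(my_i).\tag{3}$$

If some $c_i$ is negative, both sides are $0$, so assume that none is. For $m=0$ both sides are $1$. For the step from $m$ to $m+1$, let $W$ be the right-hand side of (3) and let
$$r_i:=\frac{T_{c_i-1}(my_i)}{T_{c_i}(my_i)}\in[0,1].$$
If the first key chooses bin $i$, then $c_i$ drops by one for the other $m$ keys, and this multiplies $W$ by $r_i$. Hence
$$
\begin{aligned}
(et)^{m+1}Q_{m+1}(c)
&\le W\cdot e\sum_i tp_ir_i &&\text{(induction hypothesis)}\\
&\le W\prod_i e^{tp_ir_i} &&(ez\le e^z)\\
&\le W\prod_i(1+y_ir_i) &&(e^z\le1+ze^z\text{ and }r_i\le1)\\
&=\prod_i\Big(T_{c_i}(my_i)+y_i\,T_{c_i}'(my_i)\Big) &&(T_j'=T_{j-1})\\
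&\le\prod_iT_{c_i}\big((m+1)y_i\big) &&(T_j\text{ is convex on }[0,\infty)).
\end{aligned}
$$
This proves (3).

We finish with two properties of $T$ on $[0,\infty)$. First, $T(sx)\le s^kT(x)$ for $s\ge1$, since $T$ has degree $k$ and non-negative coefficients. Second, $\ln T$ is concave, since its derivative $1-x^k/(k!\,T(x))$ is decreasing by the first property. Now apply (3) with $m=n$ and $c=(k,\dots,k)$, then the first property with $s=e^{tp_i}$, and then Jensen's inequality for $\ln T$:
$$(et)^nQ_n(k,\dots,k)\le\prod_iT\big(ntp_ie^{tp_i}\big)\le e^{kt}\prod_iT(ntp_i)\le e^{kt}\,T(nt/b)^b.$$
As $kt=\lambda/\alpha$ and $nt/b=\lambda$, dividing by $(et)^n$ and using (1) gives $Q_n(k,\dots,k)\le e^{\lambda/\alpha}2^{-nS}$. ∎

## 3 Conclusion

Two elementary inductions determine the optimal space of non-minimal $k$-PHFs to the full precision of [6, Theorem 8], and show that brute force attains it to that precision. We have not revisited the other results of [6], such as the asymptotics for growing $k$ or the optimality of brute force up to an absolute constant.

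**Future work.** The factor $e^{\lambda/\alpha}$ in Lemma 4 is not optimal. For $k=1$ it equals $e^{1/(1-\alpha)}$, whereas $q\cdot2^{nS}$ tends to $1/\sqrt{1-\alpha}$. It would be interesting to know whether an equally short induction gives a factor that is polynomial in $1/(1-\alpha)$ and independent of $k$.

## References

1. D. Belazzougui, F. C. Botelho and M. Dietzfelbinger. Hash, displace, and compress. In *ESA*, LNCS 5757, pages 682–693, 2009.
2. P. Brändén, J. Leake and I. Pak. Lower bounds for contingency tables via Lorentzian polynomials. arXiv:2008.05907, 2020.
3. B. Efron. Increasing properties of Pólya frequency functions. *Ann. Math. Statist.*, 36(1):272–279, 1965.
4. F. Frei and D. Wehner. Bounds for $c$-ideal hashing. arXiv:2301.13832, 2023.
5. I. J. Good. Saddle-point methods for the multinomial distribution. *Ann. Math. Statist.*, 28(4):861–881, 1957.
6. R. Groot Koerkamp, S. Hermann, P. Sanders and S. Walzer. Non-minimal $k$-perfect hashing: Tight lower bounds and an application to fast static hash tables. In *ESA*, LIPIcs 388, pages 20:1–20:23, 2026. arXiv:2607.07257.
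7. L. Gurvits. On multivariate Newton-like inequalities. arXiv:0812.3687, 2008.
8. J. Jakimiuk, D. Murawski, P. Nayar and S. Słobodianiuk. Log-concavity and discrete degrees of freedom. arXiv:2205.04069, 2022.
9. B. Levin. A representation for multinomial cumulative distribution functions. *Ann. Statist.*, 9(5):1123–1126, 1981.
10. H. G. Mairson. The program complexity of searching a table. In *FOCS*, pages 40–47, 1983.
11. K. Mehlhorn. On the program size of perfect and universal hash functions. In *FOCS*, pages 170–175, 1982.
12. R. Song and E. Telatar. Space upper bounds for $\alpha$-perfect hashing. arXiv:2603.15251, 2026.
13. D. W. Walkup. Pólya sequences, binomial convolution and the union of random sets. *J. Appl. Probab.*, 13(1):76–85, 1976.
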